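# Predictive Formulas for the Scattering Mean Free Path of General Disordered Dielectric Media into the Short-Wavelength Regime

Claude

*Autonomous unpublished manuscript*

## Abstract

Kim and Torquato recently estimated the scattering mean free path $\ell_s$ of general two-phase dielectrics from the spectral density. Their formulas are accurate for $k_1/s\lesssim1$, where $k_1$ is the incident wavenumber and $s$ is the specific surface. We derive a formula that extends to arbitrarily large $k_1/s$ by adding the statistics of the medium along a straight line. For the full Maxwell equations in a slab, we prove that it is exact as $k_1/s\to\infty$ at **every dielectric contrast**. We also prove that its error at weak contrast vanishes **uniformly from any fixed wavenumber to infinity**. For Debye random media in two and three dimensions, and for a class of polydisperse disk packings, these results hold without absorption or frequency averaging. Other media with continuously distributed sizes require an arbitrarily weak damping. For Debye media the formula has a closed form. We further show that no formula based on the spectral density alone can be correct at short wavelengths, and that the Mie estimate there gives the wrong sign for the leading effect of particle correlations.

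## 1 Introduction

The scattering mean free path $\ell_s$ is the decay length of the coherent intensity in a lossless disordered medium. It fixes the optical thickness of a sample and is a basic input to transport theory [1]. For identical spheres or disks with number density $n$ and structure factor $S$, it is commonly computed from the Mie estimate

$$
\frac1{\ell_s}\approx n\int\frac{d\sigma_s}{d\Omega}\,S\big(2k_e\sin(\theta/2)\big)\,d\Omega, \tag{1}
$$

where $d\sigma_s/d\Omega$ is the single-particle cross-section and $k_e$ is the effective wavenumber.

Kim and Torquato [2] removed the restriction to identical particles by truncating the strong-contrast expansion [3] at the two-point level. Their simulations support the resulting formulas for $k_1/s\lesssim1$. At shorter wavelengths they find Eq. (1) more accurate, but it cannot be applied to general microstructures. Second-order theories of polycrystals do extend formally to the geometric regime [4,5], although they too use only two-point information.

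Several ingredients of a short-wavelength theory are known. The anomalous-diffraction approximation expresses extinction by weakly refracting particles through the lengths of straight rays [6,7]. Ray models of correlated and porous media use void probabilities and chord lengths [8,9]. Causality has been used to explain why a single large body removes twice the power it intercepts [10]. To our knowledge, none of these has been shown to give the coherent field of a dense medium at arbitrary contrast, where rays refract, reflect and become trapped.

In this work, we combine the two-point and straight-ray descriptions in one formula, Eq. (6), and establish its accuracy directly from Maxwell's equations. The proofs use no ray expansion and no closure. An energy estimate treats damped waves, and the smoothness of the ensemble under dilations then removes the damping.

Section 2 gives definitions, and Sec. 3 states the formula and the theorems. Section 4 describes the models, Sec. 5 compares our predictions with earlier ones, and Sec. 6 discusses limitations. The proofs are in the appendices.

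## 2 Definitions and Background

### 2.1 Two-Phase Slabs and the Coherent Field

Write $\mathbf r=(x,\mathbf y)$ with $\mathbf y\in\mathbb R^2$. Phase 2 occupies a random closed set $\mathcal V\subset\{0\le x\le L\}$ with indicator function $I$. Its law is invariant under translations of $\mathbf y$. Phase 1, which has the smaller dielectric constant, fills the rest of space. Define

$$
m=\sqrt{\varepsilon_2/\varepsilon_1}>1,\qquad \Delta=m^2-1,\qquad z=k_1+i\eta,\qquad \nu=z\Delta/2 .
$$

The fields obey

$$
\nabla\times\mathbf E=iz\mathbf H,\qquad \nabla\times\mathbf H=-iz(1+\Delta I)\mathbf E, \tag{2}
$$

with incident wave $\mathbf p\,e^{izx}$, where $\mathbf p$ is a real transverse unit vector. Two-dimensional media ($d=2$, TM or TE polarization) are those invariant along one transverse axis. A positive $\eta$ represents damping, and the lossless problem is the limit $\eta\downarrow0$.

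For $x>L$, the coherent field is $\mathbf p\cdot\langle\mathbf E\rangle=T(z)e^{izx}$. As in a ballistic transmission measurement, we define

$$
1/\ell_s=-L^{-1}\ln|T|^2 . \tag{3}
$$

The thickness $L$ is arbitrary but is held fixed in the theorems.

### 2.2 Spectral Density and the Two-Point Estimate

Let $\chi_V$ be the autocovariance function and $\tilde\chi_V$ the spectral density. To second order in $\Delta$, the coherent loss $1-|T|^2$ is the single-scattering optical thickness $\tau_2$, which depends only on the one- and two-point functions. For a thick slab of an isotropic medium, $\tau_2/L$ tends to the standard rate [1]

$$
\frac1{\ell_2}=A\,k_1^{d+1}\int\Pi(\theta)\,\tilde\chi_V\big(2k_*\sin(\theta/2)\big)\,d\Omega . \tag{4}
$$

Here $k_*=k_1$, and $A=\Delta^2/8\pi$ for $d=2$ or $\Delta^2/16\pi^2$ for $d=3$. The factor $\Pi$ is $1$, $\cos^2\theta$ and $(1+\cos^2\theta)/2$ for TM, TE and three-dimensional waves, respectively.

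The long-wavelength formula of Ref. [2] has the same form, with $\Pi$ replaced by its angular mean and with renormalized $A$ and $k_*$. At finite contrast we adopt those values of $A$ and $k_*$.

### 2.3 Line Statistics

The length of phase 2 along a line through the slab, and its characteristic function, are

$$
\Lambda=\int_0^LI(x,\mathbf 0)\,dx,\qquad \Phi(\nu)=\langle e^{i\nu\Lambda}\rangle . \tag{5}
$$

We assume $\operatorname{Var}\Lambda>0$. For thick slabs, $\operatorname{Var}\Lambda\simeq2\ell_cL$, where $\ell_c=\int_0^\infty\chi_V(r)\,dr$. The probability $\mathcal L=\mathbb P(\Lambda=0)$ is the lineal-path function of phase 1 [11].

For a tube of radius $\delta$, let $I^+(x)$ and $I^-(x)$ be the maximum and minimum of $I(x,\mathbf y)$ over $|\mathbf y|\le\delta$. Put $\Lambda^\pm=\int I^\pm dx$.

### 2.4 Conditions on the Microstructure

Let $P_{\rho,R}$ be the law of the dilated sample $\rho\mathcal V$ within the cylinder $|\mathbf y|\le R$. The norm $\|\cdot\|$ of a measure is its total variation.

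- **(R)** Almost surely, the line $\mathbf y=\mathbf 0$ meets the interface in a set of zero length, and it either misses $\mathcal V$ or enters its interior.
- **(S)** For every $R$, $\|P_{\rho,R}-P_{1,R}\|\to0$ as $\rho\to1$.
- **(S$_\gamma$)** For $R\ge L$ and $\frac12\le\rho\le2$, $P_{\rho,R}$ is smooth in $\rho$, with $\|\partial_\rho^NP_{\rho,R}\|\le C_N(R/L)^{N\gamma}$ for all $N$.

Condition (R) holds for locally finite unions of balls or polyhedra. Condition (S) expresses that no length in the sample is sharply fixed. It is local: the laws of the whole slab and of its dilation may be mutually singular.

We call $\eta$ **admissible** if either

- $0<\eta\le1/L$ and (S) holds, or
- $\eta=0$ and (S$_\gamma$) holds with $\gamma<1$.

In the second case, Appendix C shows that the lossless limit of $T$ exists at every $k_1>0$.

## 3 Formulas from Line Statistics

Our estimate is

$$
\boxed{\ \frac1{\ell_s}\approx-\frac2L\ln|\Phi(\hat\nu)|,\qquad \hat\nu=\sqrt{\frac{\tau_2}{\operatorname{Var}\Lambda}}\ } \tag{6}
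$$

For thick slabs, $\hat\nu=(2\ell_c\ell_2)^{-1/2}$. Thus $\hat\nu$ is the phase shift per unit length for which straight rays reproduce the correct second-order loss. The function $\Phi$ supplies all higher orders.

### 3.1 Short-Wavelength Regime

We begin with an explicit error bound that requires none of the conditions of Sec. 2.4.

**Theorem 1.** *Let $\eta>0$, $0<\delta\le L$ and $\kappa=(L/\eta\delta^2)^{1/2}\le1$. For every microstructure and contrast,*

$$
|T-\Phi(\nu)|\le13\kappa+\min\Big\{|\nu|\big(\sqrt{2L\langle\Lambda^+-\Lambda^-\rangle}+\kappa L\big),\ 2\big\langle e^{-\eta(m-1)\Lambda^-}\mathbf 1_{\Lambda^+>0}\big\rangle\Big\}. \tag{7}
$$

*Under* (R), *$\sup_{m>1}|T-\Phi(\nu)|\to0$ as $|z|\to\infty$ in any sector $\eta\ge c|z|$ with $c>0$.*

The next theorem removes the need for damping that grows with frequency.

**Theorem 2.** *Assume* (R) *and fix an admissible $\eta$. Then*

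$$
\lim_{k_1\to\infty}\ \sup_{m>1}\ |T-\Phi(\nu)|=0 . \tag{8}
$$

*At each fixed contrast, both $T$ and $\Phi(\nu)$ tend to $\mathcal L$. Hence, if $\mathcal L>0$,*

$$
\lim_{k_1\to\infty}\frac1{\ell_s}=-\frac2L\ln\mathcal L . \tag{9}
$$

The limit is independent of contrast and polarization. By Eq. (4), $\hat\nu$ grows in proportion to $k_1$, so **Eq. (6) has the exact limit (9) at every contrast**.

Appendix C gives two supplements:

- If (S$_1$) holds, $\eta$ may decrease with $k_1$ as fast as $L^{-1}e^{-o(k_1L)}$.
- Under (R) alone, the lossless amplitude still obeys Eq. (8) after averaging over any fixed relative bandwidth.

### 3.2 Weak-Contrast Regime

Let $T_0=Te^{-i\nu\langle\Lambda\rangle}$, so that $|T_0|=|T|$ when $\eta=0$. Define the slab's own $\tau_2=\Delta^2B(k_1)$ by $|T_0|^2=1-\tau_2+O(\Delta^3)$. When $\eta=0$, energy conservation gives $B\ge0$.

**Theorem 3.** *Assume* (R), *and fix an admissible $\eta$ and any $k_0>0$. As $\Delta\to0$,*

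$$
\Big||T_0|^2-|\Phi(\hat\nu)|^2\Big|=o(1)\,\min\{1,(\Delta k_1L)^2\}, \tag{10}
$$

*uniformly over all $k_1\ge k_0$ with $B(k_1)\ge0$.*

The minimum on the right is the natural size of the loss. Wherever $B/k_1^2$ is bounded away from zero, as it is at large $k_1$, the *relative* error of the predicted loss therefore vanishes uniformly. This range includes the single-scattering, anomalous-diffraction and geometric regimes.

### 3.3 Long-Wavelength Regime

For small $\hat\nu$, we have $-\ln|\Phi|^2=\hat\nu^2\operatorname{Var}\Lambda+O(\hat\nu^4)$, and Eq. (6) reduces to Eq. (4). It therefore retains the two-point predictions of Ref. [2]. These are the scaling $\ell_s\sim k_1^{-(d+1+\alpha)}$ for $\tilde\chi_V\sim q^\alpha$ and the transparency interval of stealthy media.

## 4 Model Microstructures

To cut a slab from a bulk medium, we keep the region $0\le x\le\Theta$. The thickness $\Theta\le L$ is independent of the medium and has a smooth density supported in an arbitrarily narrow interval. The conditions below are verified in Appendix E.

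### 4.1 Debye Random Media

We use Switzer's construction [12]. Isotropic Poisson hyperplanes cross any line at rate $1/a$, and each resulting cell is assigned independently to phase 2 with probability $\phi_2$. Then $\chi_V=\phi_1\phi_2e^{-r/a}$, and $I$ is a two-state Markov process along every line. Condition (S$_{1/2}$) holds for both $d=2$ and $d=3$.

### 4.2 Polydisperse Spheres

Take spheres with Poisson centers and radii drawn from an arbitrarily narrow smooth bump. One may keep the overlaps, or obtain a packing by deleting every sphere that overlaps another. In both cases (S$_\gamma$) holds with $\gamma=(d-1)/2$.

### 4.3 Other Packings

Condition (S) holds whenever the centers and bounded radii in each bounded region have joint probability densities. An example is an equilibrium packing with any continuous size distribution of bounded support. Strictly monodisperse packings, hyperuniform or not, are covered by Theorem 1 and by the band-averaged statement.

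## 5 Results

### 5.1 Closed Form for Debye Media

Let $\phi_2\le1/2$. The transition rates along a line are $\phi_2/a$ out of phase 1 and $\phi_1/a$ out of phase 2. As in the Kubo–Anderson line-shape problem [13], $\Phi$ is a sum of two exponentials in the thickness. Their exponents are the eigenvalues of

$$
\frac1a\begin{pmatrix}-\phi_2&\phi_2\\ \phi_1&-\phi_1+i\hat\nu a\end{pmatrix}.
$$

Keeping the slower decay in Eq. (6) gives, for thick slabs,

$$
\frac1{\ell_s}\approx\frac1a\Big[1-\operatorname{Re}\sqrt{1-u^2-2iu(\phi_1-\phi_2)}\Big],\qquad u^2=\frac{a}{2\phi_1\phi_2\ell_2}, \tag{11}
$$

with the principal square root. This tends to $1/\ell_2$ for small $u$. Since $\mathcal L=\phi_1\langle e^{-\phi_2\Theta/a}\rangle$, the exact short-wavelength rate is

$$
\frac1{\ell_s}=\frac{2\phi_2}a=
\begin{cases}2s/(\pi\phi_1),&d=2,\\ s/(2\phi_1),&d=3,\end{cases} \tag{12}
$$

which is also the large-$u$ limit of Eq. (11).

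For comparison, we continue the TM formula of Ref. [2] beyond its stated range. In units with $\varepsilon_1=1$, it reads

$$
\varepsilon_e=1+\frac{\phi_2^2\Delta}{\phi_2-A_2\Delta},
$$

where $A_2\simeq ik_1\ell_c/(2\sqrt{\langle\varepsilon\rangle})$ at large $k_1$. It gives $1/\ell_s\to2\phi_2^2\sqrt{\langle\varepsilon\rangle}/\ell_c$, which exceeds Eq. (12) by the factor $\sqrt{\langle\varepsilon\rangle}/\phi_1$. This factor is $2.2$ for $\phi_2=0.25$ and contrast 8, the values used there. It does not tend to one even at vanishing contrast.

### 5.2 Comparison with the Mie Estimate

Consider an equilibrium packing of spheres of radius $a$, with an arbitrarily small spread of sizes. Let $G$ be the projected area of a sphere, and let $o(\mathbf y)$ be the overlap of two projections displaced by $\mathbf y$. Define

$$
K=\int[g_2(r)-1]\,o(\mathbf r_\perp)\,d\mathbf r,
$$

where $g_2$ is the pair correlation function.

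Here $\mathcal L$ is the probability that a tube of cross-section $G$ contains no center. Its density expansion for thick slabs is $L^{-1}\ln\mathcal L=-nG+\frac12n^2K+O(n^3)$. Equation (9) then gives $1/\ell_s=2nG-n^2K+O(n^3)$.

At large $k_1a$, the Mie cross-section consists of a Fraunhofer peak and a ray part, each of weight $G$ [6]. The ray part samples $S\to1$. Applying Parseval's identity to the peak shows that Eq. (1) tends to $2nG+n^2K+O(n^3)$.

At low density, $g_2-1=-1$ for $r<2a$ and vanishes otherwise. Evaluating $K$ gives

$$
\frac1{2nG\,\ell_s}=
\begin{cases}1+c_d\phi_2+O(\phi_2^2),&\text{Eq. (9)},\\ 1-c_d\phi_2+O(\phi_2^2),&\text{Mie estimate},\end{cases} \tag{13}
$$

with $c_2=2-8/(3\pi)\approx1.15$ and $c_3=4-128/(15\pi)\approx1.28$.

Excluded volume thus increases the extinction, whereas Eq. (1) predicts a decrease. An increase is what Ishimaru and Kuga measured for large spheres [14].

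### 5.3 Media with Identical Spectral Densities

Superpose two Poisson families of overlapping spheres, with radii in $[1,2]$ and $[R,2R]$. Let each family leave a fraction $2^{-1/2}$ of space uncovered. In medium I the union is phase 2, and in medium II it is phase 1. Both have $\phi_2=1/2$ and exactly the same spectral density, and both satisfy (R) and (S).

In medium I, the small spheres alone give $\mathcal L\le\langle e^{-c\Theta}\rangle$, with $c>0$ independent of $R$.

In medium II, divide the line into segments of length $R/2$. A segment lies in phase 1 if a large sphere is centered within $R/4$ of its midpoint. These events are independent, and their probability $p_0>0$ does not depend on $R$. Hence $\mathcal L\ge p_0^{1+2L/R}$.

By Eq. (9), the short-wavelength values of $\ell_s$ for thick slabs differ by at least a constant times $R$, which is arbitrary. **No formula using only the volume fraction, contrast and spectral density can be correct to within a bounded factor in this regime.**

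## 6 Discussion

Equation (6) extends the prediction of $\ell_s$ for general two-phase media beyond $k_1/s\lesssim1$. It is exact at short wavelengths for every contrast and uniformly accurate in wavenumber at weak contrast. Its additional input, the distribution of $\Lambda$, can be measured from an image of the microstructure.

The results have the following limitations.

1. At strong contrast and intermediate $k_1/s$, Eq. (6) is an interpolation. We have neither proved nor simulated its accuracy there, and it does not resolve individual resonances. For $k_1/s\lesssim1$ at strong contrast, the numerically tested formulas of Ref. [2] remain the reference.
2. The theorems hold at fixed $L$. Thick-slab rates are obtained by letting $L$ grow afterward, and we do not prove that the limits commute.
3. The strictly lossless, single-frequency results require $\gamma<1$. Three-dimensional packings require a weak damping, and monodisperse packings require band averaging.
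4. Condition (S) excludes sharply defined parallel faces through phase 2, which can transmit a second, slower coherent wave.
5. We do not address the higher-order attenuation that can remain where the two-point term vanishes [15].

## Appendix A: Energy Estimates

Add a source $Q$ to the right-hand sides of Eq. (2), and let $U=(\mathbf E,\mathbf H)$. Poynting's theorem gives

$$
\nabla\cdot\operatorname{Re}(\mathbf E\times\mathbf H^*)\le-\eta|U|^2+|Q||U| .
$$

Multiply by $e^\varphi$, where $|\nabla\varphi|\le\eta$, and use $|\mathbf E\times\mathbf H^*|\le|U|^2/2$. This yields an estimate of Combes–Thomas type [16]:

$$
\|U\|_\varphi\le2\eta^{-1}\|Q\|_\varphi,\qquad \|U\|_\varphi^2=\int e^\varphi|U|^2d\mathbf r . \tag{A1}
$$

The Maxwell operator is self-adjoint in the energy norm, so its resolvent exists for $\eta>0$. Equation (A1) extends it to these weighted spaces.

The scattered field has a bounded source supported in the slab. Taking $\varphi=\eta(|x|-|\mathbf y-\mathbf y_0|)/2$ shows that this field is unique, analytic in $z$, locally square integrable uniformly in $\mathbf y_0$, and decaying as $|x|\to\infty$. It is statistically homogeneous in $\mathbf y$, so transverse derivatives average to zero.

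Write $(\mathbf E,\mathbf H)=e^{izx}(\mathbf e,\mathbf h)$ and define

$$
\mathbf f=\tfrac12(\mathbf e_\perp-\hat{\mathbf x}\times\mathbf h),\qquad
\mathbf b=\tfrac12(\mathbf e_\perp+\hat{\mathbf x}\times\mathbf h),\qquad
w^2=|e_x|^2+|h_x|^2 .
$$

With $\mathbf S=\operatorname{Re}(\mathbf e\times\mathbf h^*)$, Eq. (2) gives

$$
\partial_x\mathbf f=i\nu I(\mathbf f+\mathbf b)+\tfrac12(\nabla_\perp e_x-\hat{\mathbf x}\times\nabla_\perp h_x), \tag{A2}
$$

$$
\nabla\cdot\mathbf S=-\eta W,\qquad W=4|\mathbf b|^2+w^2+\Delta I|\mathbf e|^2 . \tag{A3}
$$

Also $S_x=|\mathbf f|^2-|\mathbf b|^2$ and $|\mathbf S_\perp|^2\le2w^2(|\mathbf f|^2+|\mathbf b|^2)$. By Eq. (A3), $J(x)=\langle S_x\rangle$ is nonincreasing.

For $x>L$, the mean field is a forward wave. The fluctuating field decays at $+\infty$, so its mean flux is nonnegative by Poynting's theorem. Hence $J\ge|T|^2$ there.

For $x<0$, the mean scattered field is a backward wave, so $\langle\mathbf f\rangle=\mathbf p$. The scattered field decays at $-\infty$, so its mean flux is nonpositive:

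$$
\langle|\mathbf f-\mathbf p|^2\rangle\le\langle|\mathbf b|^2\rangle\qquad(x<0). \tag{A4}
$$

Hence $J\le1$. It follows that

$$
|T|\le1,\qquad \int_{-\infty}^\infty\langle W\rangle\,dx\le\frac1\eta,\qquad \langle|\mathbf f|^2\rangle\le1+\langle|\mathbf b|^2\rangle . \tag{A5}
$$

## Appendix B: Proof of Theorem 1

Take $\zeta(\mathbf y)\propto(1-|\mathbf y|^2/\delta^2)_+$ with $\int\zeta^2=1$, so that $\int|\nabla\zeta|^2=6/\delta^2$. Define

$$
\bar f(x)=\int\zeta^2\,\mathbf p\cdot\mathbf f\,d\mathbf y,\qquad
j(x)=\int\zeta^2S_x\,d\mathbf y,\qquad
\|\mathbf v\|_\zeta^2=\int\zeta^2|\mathbf v|^2d\mathbf y .
$$

By Eq. (A5), there are $x_0\in(-L,0)$ and $x_1\in(L,2L)$ at which $\langle|\mathbf b|^2\rangle\le1/(4\eta L)\le\kappa^2/4$. Note that $T=\langle\bar f(x_1)\rangle$.

Integrating Eq. (A2) across the tube gives

$$
\bar f'=i\nu\int\zeta^2I\,\mathbf p\cdot(\mathbf f+\mathbf b)\,d\mathbf y+r,\qquad |r|\le\int\zeta|\nabla\zeta|\,w\,d\mathbf y . \tag{B1}
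$$

For the flux we use

$$
4|\mathbf b|^2+\Delta|\mathbf f+\mathbf b|^2-2(m-1)S_x=|(m-1)\mathbf f+(m+1)\mathbf b|^2\ge0
$$

and

$$
|\nabla\zeta^2\cdot\mathbf S_\perp|\le\eta\zeta^2w^2+2\eta^{-1}|\nabla\zeta|^2(|\mathbf f|^2+|\mathbf b|^2).
$$

Equation (A3) then yields

$$
j'\le-2\eta(m-1)I^-j+q,\qquad q=\frac2\eta\int|\nabla\zeta|^2(|\mathbf f|^2+|\mathbf b|^2)\,d\mathbf y . \tag{B2}
$$

Collect the errors in

$$
\mathcal E=\|\mathbf f(x_0)-\mathbf p\|_\zeta+\|\mathbf b(x_1)\|_\zeta+\int_{x_0}^{x_1}|r|\,dx+\Big(\int_{x_0}^{x_1}q\,dx\Big)^{1/2}.
$$

Since $\eta L\ge1$, Eq. (A5) gives $\int_{x_0}^{x_1}\langle|\mathbf f|^2+|\mathbf b|^2\rangle\,dx\le4L$. Equations (A4) and (A5) and the Cauchy–Schwarz inequality then give

$$
\langle\mathcal E\rangle\le\big(\tfrac12+\tfrac12+\sqrt{18}+\sqrt{48}\big)\kappa\le13\kappa .
$$

**First bound.** Across the tube, $|I-I(x,\mathbf 0)|\le I^+-I^-$. Apply Duhamel's formula to Eq. (B1), using $\operatorname{Im}\nu\ge0$:

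$$
|\bar f(x_1)-e^{i\nu\Lambda}|\le\mathcal E+|\nu|\int_0^L\big[(I^+-I^-)\|\mathbf f\|_\zeta+\|\mathbf b\|_\zeta\big]dx .
$$

By Eq. (A5), the mean of the integral is at most $\sqrt{2L\langle\Lambda^+-\Lambda^-\rangle}+\kappa L$.

**Second bound.** If $\Lambda^+=0$, Eq. (B1) gives $|\bar f(x_1)-1|\le\mathcal E$. Otherwise, integrate Eq. (B2) and use $|\bar f|^2\le j+\|\mathbf b\|_\zeta^2$ to obtain

$$
|\bar f(x_1)|\le e^{-\eta(m-1)\Lambda^-}+\mathcal E .
$$

Since $\Delta/2\ge m-1$, the same exponential bounds $|e^{i\nu\Lambda}|$. Averaging proves Eq. (7).

**Limit in a sector.** Fix $M$ and $\delta$, so that $\kappa\to0$. Use the first bound when $|\nu|\le M$. When $|\nu|>M$, use the second, together with $|z|(m-1)\ge\min\{2M/3,|z|\}$. The upper limit of the error, uniformly in $m$, is at most

$$
M\sqrt{2L\langle\Lambda^+-\Lambda^-\rangle}+2\big\langle e^{-2cM\Lambda^-/3}\mathbf 1_{\Lambda^+>0}\big\rangle .
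$$

By (R), $\Lambda^\pm\to\Lambda$ and $\mathbf 1_{\Lambda^+>0}\to\mathbf 1_{\Lambda>0}$ almost surely as $\delta\to0$. Let $\delta\to0$ and then $M\to\infty$. ∎

## Appendix C: Proof of Theorem 2

We transfer frequency derivatives to the probability law. This idea is familiar from regularity results for the density of states [17]. Here the transfer is made by dilation.

### C.1 Locality

Let $0<\eta\le1/L$, and let $I$ be any medium supported in $0\le x\le2/\eta$. Define $\mathcal F(I)$ as the average of $e^{-izx}\mathbf p\cdot\mathbf E$ over $2/\eta<x<3/\eta$, $|\mathbf y|<1/\eta$. For transversely homogeneous ensembles, $\langle\mathcal F\rangle=T$. We claim that

$$
|\partial_\Delta^l\mathcal F(I)|\le C_l\Big(\frac{|z|}\eta\Big)^l,\qquad
\big|\partial_\Delta^l[\mathcal F(I)-\mathcal F(I')]\big|\le C_l\Big(\frac{|z|}\eta\Big)^le^{-\eta R/4}, \tag{C1}
$$

whenever $I=I'$ for $|\mathbf y|\le R$. The constants are independent of $z$, $\Delta\ge0$ and the media.

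To prove this, rescale so that $\eta=1$. Subtract from $U$ the incident wave multiplied by a cutoff equal to 1 for $x<-1$ and 0 for $x>0$. The remainder has a bounded source in $-1\le x\le0$ that is independent of the medium. By Eq. (A1), its norm with $\varphi=-|\mathbf y|/2$ is bounded. This gives the first estimate for $l=0$.

Let $V$ be the difference of the fields for $I$ and $I'$. We may assume $R\ge2$. Let $\psi(\mathbf y)$ fall from 1 to 0 across $R-1<|\mathbf y|<R$. Then $\psi V$ solves the equations for $I$ with a source bounded by $C|V|$ and confined to this shell. Hence

$$
\|\psi V\|_{-|\mathbf y|}\le Ce^{-R/4}\|V\|_{-|\mathbf y|/2},
$$

which gives the second estimate for $l=0$.

A complex change of $\Delta$ of modulus at most $\eta/(4|z|)$ can be absorbed in Eq. (A1) by a Neumann series. Cauchy's inequalities then give all $l$.

### C.2 Dilation

Let $R_i=2^i/\eta$, and let $\mathcal F_i$ be $\mathcal F$ evaluated on the medium truncated to $|\mathbf y|\le R_i$, with $\mathcal F_{-1}=0$. Scale invariance of Eq. (2) gives, for $\frac12\le\rho\le2$,

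$$
T(\rho z)=\sum_{i\ge0}\int(\mathcal F_i-\mathcal F_{i-1})\,dP_{\rho,R_i}. \tag{C2}
$$

By Eq. (C1), the $i$th integrand is at most $Ce^{-2^i/8}$. Similarly, $\Phi(\rho\nu)=\int e^{i\nu\Lambda}dP_{\rho,L}$.

Put $D(z)=T(z)-\Phi(z\Delta/2)$. This function is analytic in the upper half-plane, with $|D|\le2$.

### C.3 Positive Damping

Fix $\eta$ and assume (S). By Eq. (C2),

$$
|D(\rho z)-D(z)|\le\omega(t)\quad\text{for }|\rho-1|\le t\le\tfrac12,
$$

where $\omega(t)\to0$ as $t\to0$, independently of $k_1$ and $m$. Cauchy's inequality gives $|D(\rho k_1+i\eta)-D(\rho z)|\le4t$ for the same $\rho$. The Poisson formula

$$
D(z+i\sigma k_1)=\frac1\pi\int_{-\infty}^\infty\frac{\sigma\,D(\rho k_1+i\eta)}{\sigma^2+(\rho-1)^2}\,d\rho
$$

therefore implies

$$
|D(z)|\le|D(z+i\sigma k_1)|+\omega(t)+4t+\frac{8\sigma}{\pi t}.
$$

By Theorem 1, the first term on the right vanishes uniformly in $m$ as $k_1\to\infty$. Letting $\sigma\to0$ and then $t\to0$ proves Eq. (8).

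The same argument applies to $\Phi-\mathcal L$, which vanishes as $\operatorname{Im}\nu\to\infty$. It shows that $\Phi\to\mathcal L$ at fixed contrast, and also as $\nu\to\infty$ along the real axis.

### C.4 Zero Damping

Under (S$_\gamma$), differentiate Eq. (C2) at $\rho=1$:

$$
|z^N\partial_z^N\partial_\Delta^lT|\le C_{N,l}\,(\eta L)^{-N\gamma}(|z|/\eta)^l . \tag{C3}
$$

Likewise, $|\nu\Phi'(\nu)|\le C$. For $\gamma<1$, the bound with $N=1$ and $l=0$ is integrable in $\eta$. Thus $T$ has a limit as $\eta\downarrow0$ at every $k_1>0$, and

$$
|D(k_1)-D(k_1+i/L)|\le C/(k_1L).
$$

This reduces the lossless case to Sec. C.3. ∎

For $\gamma=1$, integrating down to a positive $\eta$ adds only a factor $\ln(1/\eta L)$. This proves the first supplement.

For the second, let $g$ be any integrable weight on $\rho>0$, and let $g_\sigma$ be its convolution with the Poisson kernel of width $\sigma$. Then

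$$
\int g_\sigma(\rho)D(\rho k_1)\,d\rho=\int g(\rho)D\big(k_1(\rho+i\sigma)\big)\,d\rho\to0
$$

by Theorem 1. Here $D$ on the real axis is its boundary value, which exists almost everywhere. Since $g_\sigma\to g$ in $L^1$, the average of $D$ against $g$ also vanishes.

## Appendix D: Proof of Theorem 3

In this appendix, constants may depend on the sample, $\eta$ and $k_0$. We first show that

$$
|\partial_\Delta^lT|\le Ck_1^l\qquad(l\le3,\ k_1\ge k_0). \tag{D1}
$$

For $\eta>0$, this is Eq. (C1). For $\eta=0$, choose $N$ with $N(1-\gamma)>3$ and expand $\partial_\Delta^lT$ about $k_1+i/L$ by Taylor's formula. By Eq. (C3), the remainder is bounded by

$$
Ck_1^{l-N}\int_0^{1/L}t^{N(1-\gamma)-l-1}dt<\infty,
$$

and the other terms are $O(k_1^l)$. The convergence as $\eta\downarrow0$ is uniform in $\Delta$, so Eq. (D1) holds for the lossless amplitude.

At $\Delta=0$, Eq. (A2) gives $T=1$ and $\partial_\Delta T=iz\langle\Lambda\rangle/2$. Hence, for $\Delta k_1\le1$,

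$$
|T_0|^2=1-\Delta^2B+O(\Delta^3k_1^3),\qquad |B|\le Ck_1^2 . \tag{D2}
$$

Also $|\Phi(\hat\nu)|^2=1-\Delta^2B+O(\Delta^4k_1^4)$. For $\Delta k_1\le t\le1$, the left side of Eq. (10) is therefore at most $Ct\,\Delta^2k_1^2$.

Next, apply Theorem 2 and Eq. (D2) at the contrast $2t'/k_1$, for a small fixed $t'$. Comparing them with $|\Phi(t')|^2=1-t'^2\operatorname{Var}\Lambda+O(t'^4)$ gives

$$
\limsup_{k_1\to\infty}\big|4B/k_1^2-\operatorname{Var}\Lambda\big|\le Ct' .
$$

Thus $4B/k_1^2\to\operatorname{Var}\Lambda$.

In the remaining range $\Delta k_1>t$, the limit $\Delta\to0$ forces $k_1\to\infty$. Then $\hat\nu/\operatorname{Re}\nu\to1$, $\operatorname{Im}\nu\to0$ and $|T_0|-|T|\to0$, all uniformly. Condition (S) gives $\Phi(\hat\nu)-\Phi(\nu)\to0$, and Theorem 2 gives $T-\Phi(\nu)\to0$. The left side of Eq. (10) therefore tends to zero uniformly in this range. Since $t$ is arbitrary, the theorem follows. ∎

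## Appendix E: Details for Model Microstructures

For the models of Secs. 4.1 and 4.2, the dilated sample within radius $R$ is determined by the thickness $\rho\Theta$ and a finite Poisson process with intensity $\lambda_\rho$. For Debye media it also involves cell labels, whose law does not depend on $\rho$.

The mean number $M$ of relevant objects is $O(R)$ for hyperplanes in either dimension and $O(R^{d-1})$ for spheres. We take the radius density proportional to $\exp[-1/((r-r_1)(r_2-r))]$ on $(r_1,r_2)$. All derivatives of $\ln\lambda_\rho$ then have finite moments of every order.

The configuration density is $\mathcal P_\rho=e^{-\int\lambda_\rho}\prod_i\lambda_\rho(\xi_i)$. Put $Y_l=\partial_\rho^l\ln\mathcal P_\rho$. The variable $Y_1$ is a centered Poisson sum, so its $L^p$ norms are $O(M^{1/2})$. For $l\ge2$, the $L^p$ norms of $Y_l$ are $O(M)$, and hence $O(M^{l/2})$.

The ratio $\partial_\rho^N\mathcal P_\rho/\mathcal P_\rho$ is a sum of products $Y_{l_1}\cdots Y_{l_j}$ with $l_1+\dots+l_j=N$. Hölder's inequality therefore gives

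$$
\|\partial_\rho^N\mathcal P_\rho\|\le C_NM^{N/2}.
$$

Derivatives of the thickness density contribute only bounded factors, and passing from the configuration to the sample cannot increase total variation. This proves (S$_\gamma$) with the exponents stated.

For the packings of Sec. 4.3, condition (S) follows from the continuity of dilations in $L^1$, applied to the joint density for each particle number.
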